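\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\Prob}{\mathbb{P}}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GapNorm}{\textup{\textsc{GapNorm}}}

\title{Why Do Linear Sketches Fail on Adaptive Inputs?\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear sketch replaces a vector in $\R^n$ by $r$ linear measurements. Hardt
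and Woodruff proved that no such sketch can approximate the Euclidean norm
within a factor $B$ on $\poly(rB)$ adaptively chosen inputs, even when
$r=n-O(\log(nB))$ and the attacker has only $r$ rounds of adaptivity. We give a
short, self-contained proof. It has two ingredients: the gradient of the
Gaussian smoothing of a sketch lies in its row space, and a nearly triangular
matrix with a large diagonal has large rank. The proof also strengthens the
statement. It needs only $n\ge r+2$, and it forces an error probability
arbitrarily close to $1/2$.
\end{abstract}

\section{Introduction}

A few random linear measurements of a vector $x\in\R^n$ suffice to estimate its
Euclidean norm~\cite{AMS99}. This fact underlies many algorithms for data
streams, sparse recovery and distributed computation. The guarantee assumes that
$x$ is independent of the measurements, and that assumption is lost once an
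input can depend on earlier answers.

\paragraph{Adaptively Chosen Inputs.}
Hardt and Woodruff~\cite{HW13} showed that no choice of measurements or
estimator restores the guarantee. They considered the promise problem
$\GapNorm(B)$, in which the required answer is $0$ when $\|x\|\le1$ and $1$ when
$\|x\|\ge B$. Their attacker sees only the answers of the sketch, and it
efficiently finds a distribution on which those answers are often wrong. Their
analysis is long, because the attack must reconstruct the row space one
direction at a time while controlling the accumulated error. We show that such a
reconstruction is unnecessary.

\subsection{Our Results}

We prove the main theorem of~\cite{HW13} in the following form.

\begin{theorem}[Informal version of Theorem~\ref{thm:gap}]\label{thm:informal}
Let $B\ge2$ and $n\ge r+2$. Given oracle access to any linear sketch on $\R^n$
with at most $r$ rows, a randomized algorithm finds, with high probability, a
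distribution on which the sketch errs on $\GapNorm(B)$ with probability at
least $0.49$. It uses $\poly(rB)$ time and queries, and at most $r$ rounds of
adaptivity.
\end{theorem}

This is Theorem~1.1 of~\cite{HW13}, with $n-2$ in place of $n-O(\log(nB))$ as
the bound on the number of rows. The constant $0.49$ can be replaced by any
constant below $1/2$, which is the error of a coin toss.

Hardt and Woodruff also state two formal versions, their Theorems~5.3 and~5.13.
These place no bound on the rounds, but they ask for an output of a specific
form, called a \emph{(strong) failure certificate}. We prove both in
Theorem~\ref{thm:certificate}, with the same attack. Stopped within $r$ rounds,
the attack gives Theorem~\ref{thm:informal}. Left to run for up to $2r$ rounds,
it gives the certificate. We do not claim a certificate within $r$ rounds.

\subsection{Comparison to Previous Work}

The proof in~\cite{HW13} has five main steps: estimates for averages of $\chi^2$
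densities, leading to a conditional expectation lemma; an analysis of the top
singular vector of a biased Gaussian matrix; a total variation bound for
Gaussians on nearby subspaces; an induction keeping the learned subspace close
to a subspace of the row space; and a direct product construction that raises
the error to a constant. We need none of them. We do keep that paper's query
distributions, and its plan of querying orthogonally to what has been learned.
Gribelyuk, Lin, Woodruff, Yu and Zhou~\cite{GLWYZ25} carried the original attack
over to integer inputs. See~\cite{WZ26} for a survey of the area.

The closest later work aims at the optimal number of queries. Ahmadian, Cohen
and Stemmer~\cite{ACS25} use $\tilde O(r^2)$ queries either to cause errors or
to defeat one particular estimator. Cohen and Stemmer~\cite{CS26} force errors
with $O(r^2\log r)$ queries, even from a responder that changes its rule after
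every query. Their proof uses matrix multiplicative weights with
relative-entropy projections, and measures progress against a hard comparator
covariance. Their theorem assumes $n>40r$, treats bounded approximation factors
and uses $O(r\log r)$ rounds, so it does not contain
Theorem~\ref{thm:informal}. Our query bound is a much larger polynomial than
theirs.

Both of our lemmas adapt known ideas. Correlating the answers with the noise in
the queries is central to~\cite{ACS25,CS26}, and integrating such a correlation
along a path is the idea behind fingerprinting lemmas~\cite{SU15,DSSUV15}. The
formula for the gradient of a Gaussian smoothing is standard; see~\cite{NS17}.
Our rank lemma is a variant of the determinant argument by which Russo and Van
Roy~\cite{RV14} bound the eluder dimension of linear functions. Our contribution
is the attack that joins these ideas, and its analysis.

\subsection{Our Techniques and Proof Overview}

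Let $A$ be the unknown row space. We look for a subspace $W$ such that adding a
long random vector from $W$ to a little Gaussian noise barely raises the
probability of the answer $1$. The sketch must then err on short inputs or on
long ones.

\paragraph{The correlation lemma.}
Averaged over the noise, the answer is a smooth function that is constant along
$A^\bot$. Its gradient therefore lies in $A$, and we can estimate the gradient by
sampling. If the function grows along $W$, we obtain a unit vector $u\in W$ and
an estimate of a vector $b\in A$ with $\ip ub$ noticeably positive. This holds
for \emph{every} $W$, whatever its position relative to $A$. Errors made in
choosing $W$ thus have no effect on the accuracy of the estimate.

\paragraph{Iterating the attack.}
We choose each new subspace by least squares, as orthogonal as possible to all
the estimates so far. Since $A^\bot$ is a candidate, the new $u_j$ is nearly
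orthogonal to all earlier $b_i$. The matrix $(\ip{u_j}{b_i})$ is then nearly
triangular with a large diagonal, yet its rank is at most $r$. This cannot go on
for $2r$ steps.

\paragraph{Two steps per round.}
Every plane contains a direction orthogonal to the next vector $b$, whatever $b$
turns out to be. By querying a fine fan of lines in one plane ahead of time, we
take two steps in each round.

\subsection*{Paper Outline}
Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:rank}
and~\ref{sec:correlation} prove the two lemmas. Section~\ref{sec:attack} gives
the attack and proves the theorems, and Section~\ref{sec:extensions} records two
extensions.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
We write $P_W$ for the orthogonal projection onto a subspace $W\subseteq\R^n$,
$\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. As
in~\cite{HW13}, algorithms work with real numbers, can sample Gaussians, and
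compute eigenvectors in polynomial time.

\paragraph{Linear Sketches.}
A \emph{sketch with $r\ge1$ rows} is a measurable function
$f\colon\R^n\to\{0,1\}$ satisfying $f(x)=f(P_Ax)$ for some subspace $A$ of
dimension $r$. Smaller row spaces are covered by enlarging $A$. Our results hold
for every such $f$, and so for any distribution over them. The attacker knows
$n$ and $r$ and can evaluate $f$. A \emph{round} is a batch of queries, all
chosen before any of them is answered. Restricting $f$ to a coordinate subspace
of dimension at least $r$, or rescaling its input, again gives a sketch with $r$
rows.

\paragraph{Distributions.}
Following~\cite{HW13}, let $G(W,s)=N(0,\,sP_W+\tfrac14I_n)$. Note that $G(W,0)$
does not depend on $W$. For a given scale $\sigma$, the \emph{advantage} of $f$
on $W$ is
\[
\adv(W)=\Prob_{x\sim G(W,\sigma^2)}\{f(x)=1\}-\Prob_{x\sim G(W,0)}\{f(x)=1\}.
\]

\section{Nearly Triangular Matrices}\label{sec:rank}

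A triangular matrix with a positive diagonal has full rank. We need a robust
version of this fact.

\begin{lemma}\label{lem:rank}
Let $K$ be an $N\times N$ matrix of rank at most $r<N$, with entries in
$[-1,1]$. Suppose that $K_{jj}\ge\gamma>0$ for all $j$ and $|K_{ji}|\le\eta$ for
all $i<j$. Then $\gamma^N\le N^N\eta^{N-r}$. In particular, if $N=2r$ then
$\gamma^2\le4r^2\eta$.
\end{lemma}

\begin{proof}
Replace the entries of $K$ below the diagonal by zero, and call the result $T$.
Then $\det T\ge\gamma^N$. Choose an orthonormal basis $x_1,\dots,x_N$ of $\R^N$
with $Kx_i=0$ for $i>r$. For every $i$ we have $\|Tx_i\|\le\|T\|_F\le N$, and
for $i>r$ we have $\|Tx_i\|=\|(T-K)x_i\|\le N\eta$. Hadamard's inequality gives
$\det T\le\prod_i\|Tx_i\|\le N^r(N\eta)^{N-r}$.
\end{proof}

\section{Correlation Lemma}\label{sec:correlation}

The next lemma turns advantage on any subspace into a vector in the row space.

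\begin{lemma}\label{lem:correlation}
Let $W$ be a subspace with orthonormal basis $w_1,\dots,w_d$. Draw
$z\sim N(0,P_W)$, $g\sim N(0,I_n)$ and a uniform $t\in(0,1]$ independently, and
put
\[
M=\E\bigl[f(t\sigma z+g/2)\,gz^{\mathsf T}\bigr].
\]
Then:
\begin{enumerate}
\item $Mu\in A$ and $\|Mu\|\le1$ for every unit vector $u$;
\item $\adv(W)=2\sigma\sum_{i=1}^d\ip{w_i}{Mw_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $P_{A^\bot}g$ has mean zero and is independent of $(t,z,P_Ag)$, which
determines $f(t\sigma z+g/2)z^{\mathsf T}$. Hence $P_{A^\bot}M=0$. For unit
vectors $u,v$, Cauchy--Schwarz gives $\ip v{Mu}\le\E|\ip vg\ip zu|\le1$. This
proves the first claim.

For the second, let $\varphi(x)\propto e^{-2\|x\|^2}$ be the density of $g/2$,
and put $h(y)=\E f(y+g/2)=\int f(x)\varphi(x-y)\,dx$. Since $f$ is bounded, we
may differentiate under the integral:
\[
\nabla h(y)=\int f(x)\,4(x-y)\,\varphi(x-y)\,dx=2\E[f(y+g/2)\,g].
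\]
By the fundamental theorem of calculus,
\[
\adv(W)=\E[h(\sigma z)-h(0)]=\sigma\E\ip{\nabla h(t\sigma z)}{z}
=2\sigma\E\bigl[f(t\sigma z+g/2)\ip gz\bigr].
\]
Finally, $\ip gz=\sum_i\ip{w_i}g\ip z{w_i}$ because $z\in W$.
\end{proof}

\begin{definition}[Probe]
To \emph{probe} $W\ne\{0\}$ with $m$ samples, draw $m$ independent copies of
$(t,z,g)$ and query $f$ at each point $t\sigma z+g/2$. Let $\widehat M$ be the
average of the matrices $f(t\sigma z+g/2)gz^{\mathsf T}$. The \emph{result} of
the probe is the pair $(u,a)$, where $u\in\{w_1,\dots,w_d\}$ maximizes
$\ip u{\widehat Mu}$ and $a=\widehat Mu$.
\end{definition}

\begin{corollary}\label{cor:probe}
For $\eps>0$, with probability at least $1-n^2/(m\eps^2)$ the result $(u,a)$
satisfies:
\begin{enumerate}
\item $\|a-b\|\le\eps$ for some $b\in A$ with $\|b\|\le1$;
\item $\adv(W)\le2\sigma\dim(W)\,(\ip ua+\eps)$.
\end{enumerate}
\end{corollary}

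\begin{proof}
We have $\E\|\widehat M-M\|_F^2\le\E[\|g\|^2\|z\|^2]/m\le n^2/m$. By Markov's
inequality, $\|\widehat M-M\|_F\le\eps$ with the stated probability. In that
case $\|a-Mu\|\le\eps$, and $\ip{w_i}{Mw_i}\le\ip ua+\eps$ for every $i$. Apply
Lemma~\ref{lem:correlation} and take $b=Mu$.
\end{proof}

\section{An Adaptive Least-Squares Attack}\label{sec:attack}

Both forms of the theorem of Hardt and Woodruff follow from the next statement.

\begin{theorem}[Main]\label{thm:main}
Let $f$ be a sketch on $\R^n$ with $r\le n-2$ rows. Let $\sigma\ge1$ and
$\alpha,\delta\in(0,1)$. With probability at least $1-\delta$, the attack in
Figure~\ref{fig:attack}
\begin{enumerate}
\item reports only nonzero subspaces $W$ with $\adv(W)\le\alpha$;
\item makes its first report within $r$ rounds;
\item reports a subspace of dimension $n-r$ and halts within $2r$ rounds.
\end{enumerate}
It uses $\poly(n\sigma/(\alpha\delta))$ time and queries. Each query is drawn
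from $G(W,s)$ for some subspace $W$ and some $s\in(0,\sigma^2]$.
\end{theorem}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Input:} Oracle access to $f$, and parameters $n,r,\sigma,\alpha,\delta$.

\medskip
\textbf{Attack:} Let $L$ be an empty list, and put
\[
\gamma=\frac{\alpha}{6\sigma(n-r)},\qquad
\eps=\frac{\gamma^2}{4n^3},\qquad
m=\Bigl\lceil\frac{4rn^2}{\delta\eps^2}\Bigr\rceil.
\]
\textbf{Repeat} at most $2r$ times:
\begin{enumerate}
\item Let $U$ minimize $\sum_{(u,a)\in L}\|P_Ua\|^2$ among subspaces of
dimension $n-r$. Fix orthonormal $e,e'\in U$. Let $\mathcal F$ consist of the
lines spanned by $\cos(j\eps)e+\sin(j\eps)e'$ for integers $0\le j\le\pi/\eps$.
\item In one round, probe $U$ and every line in $\mathcal F$, each with $m$
fresh samples.
\item Let $(u,a)$ be the result for $U$. If $\ip ua<2\gamma$, \textbf{report}
$U$ and \textbf{halt}. Otherwise append $(u,a)$ to $L$.
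\item Let $\ell\in\mathcal F$ minimize $\|P_\ell a\|$, and let $(u',a')$ be the
result for $\ell$. If $\ip{u'}{a'}<2\gamma$, \textbf{report} $\ell$. Otherwise
append $(u',a')$ to $L$.
\end{enumerate}
\end{minipage}}
\caption{The attack. In Step~1, $U$ is spanned by eigenvectors for the $n-r$
smallest eigenvalues of $\sum_{(u,a)\in L}aa^{\mathsf T}$.}
\label{fig:attack}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
There are $O(r/\eps)$ probes of $m$ queries each, which gives the complexity
bound. Given $t$, a query in a probe of $W$ has distribution
$G(W,t^2\sigma^2)$.

The attack reads the results of at most $4r$ probes, and it selects each of them
without looking at that probe's samples. By a union bound, all these results
satisfy the conclusions of Corollary~\ref{cor:probe} with probability at least
$1-\delta$. Assume that they do. Every reported $W$ then has
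$\adv(W)\le2\sigma(n-r)(2\gamma+\eps)\le\alpha$, which is the first claim.

A round without a report adds two pairs to $L$, and a round that does not halt
adds at least one. So the other two claims follow once we show that \emph{$L$
never reaches length $2r$}.

Suppose it does. Let $(u_1,a_1),\dots,(u_{2r},a_{2r})$ be its first $2r$ pairs,
and choose $b_i\in A$ with $\|b_i\|\le1$ and $\|a_i-b_i\|\le\eps$. For $i<j$ we
bound $|\ip{u_j}{a_i}|$ in two cases.
\begin{itemize}
\item \emph{Pair $i$ comes from an earlier round than pair $j$.} Consider $U$
and $L$ in Step~1 of the round of pair $j$. We have $u_j\in U$, and $A^\bot$ was
a candidate for $U$. Hence
\[
\ip{u_j}{a_i}^2\le\sum_{(u,a)\in L}\|P_Ua\|^2
\le\sum_{(u,a)\in L}\|P_{A^\bot}a\|^2\le2r\eps^2 .
\]
\item \emph{The pairs come from the same round.} Then $u_j$ spans the line
$\ell$ of Step~4. The plane of $e,e'$ contains a line orthogonal to $a_i$, and
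some line of $\mathcal F$ is within angle $\eps$ of it. Hence
$|\ip{u_j}{a_i}|\le\eps\|a_i\|\le2\eps$.
\end{itemize}
In both cases $|\ip{u_j}{a_i}|\le(r+1)\eps$, so
$|\ip{u_j}{b_i}|\le(r+2)\eps\le n\eps$.

The matrix $K_{ji}=\ip{u_j}{b_i}$ has entries in $[-1,1]$ and diagonal entries
at least $2\gamma-\eps\ge\gamma$. Its rank is at most $r$, since all $b_i$ lie
in $A$. Lemma~\ref{lem:rank} gives $\gamma^2\le4r^2n\eps<4n^3\eps=\gamma^2$, a
contradiction.
\end{proof}

\subsection{Finding a hard distribution}

To obtain Theorem~\ref{thm:informal}, we only have to choose the scales.

\begin{theorem}\label{thm:gap}
Let $f$ be a sketch on $\R^n$ with $r\le n-2$ rows. Let $B\ge2$ and
$\alpha,\delta\in(0,1)$. Using $\poly(rB/(\alpha\delta))$ time and queries in at
most $r$ rounds, one can find, with probability at least $1-\delta$, a mixture
of two Gaussians on which $f$ errs on $\GapNorm(B)$ with probability at least
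$\frac12-2\alpha$.
\end{theorem}

\begin{proof}
Set all but the first $r+2$ coordinates to zero, so that $n=r+2$. Put
$c=\sqrt{\alpha/n}$ and $\sigma=B/(c\alpha)$. Run the attack on the sketch
$x\mapsto f(cx)$ until its first report $W$, for at most $r$ rounds. Output the
equal mixture of $cx_0$ and $cx_1$, where $x_0\sim G(W,0)$ and
$x_1\sim G(W,\sigma^2)$.

Markov's inequality gives $\Prob\{\|cx_0\|>1\}\le c^2n/4\le\alpha$. For a unit
vector $w\in W$, the Gaussian $\ip w{x_1}$ has density at most $1/(2\sigma)$, so
$\Prob\{\|cx_1\|<B\}\le\Prob\{|\ip w{x_1}|<\alpha\sigma\}\le\alpha$. When the
attack succeeds, the error probability is therefore at least
\[
\tfrac12\bigl(\Prob\{f(cx_0)=1\}-\alpha\bigr)
+\tfrac12\bigl(\Prob\{f(cx_1)=0\}-\alpha\bigr)
=\tfrac12\bigl(1-\adv(W)\bigr)-\alpha\ge\tfrac12-2\alpha.\qedhere
\]
\end{proof}

\subsection{Finding strong failure certificates}

We now derive the formal statements of~\cite{HW13}.

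\begin{definition}[{\cite[Definition 5.12]{HW13}}]
Let $B\ge8$. A \emph{strong failure certificate} for $f$ is a pair $(V,s)$,
where $V$ is a subspace with $n\ge\dim V+10\log n$ and $s\in[0,2B]$, such that
for $x\sim G(V^\bot,s)$ one of the following holds:
\begin{itemize}
\item $s\ge B/2$ and $\Prob\{f(x)=1\}\le2/3$;
\item $s\le2$ and $\Prob\{f(x)=1\}\ge1/3$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:certificate}
Let $B\ge8$ and $\delta\in(0,1/2)$. Let $f$ be a sketch on $\R^n$ with $r$ rows,
where $n\ge r+90\log(Br)$. Using $\poly(rB/\delta)$ time and queries in at most
$2r$ rounds, one can find a strong failure certificate with probability at least
$1-2\delta$. Each query is drawn from $G(W,s)$ for some $W$ and some
$s\in(0,B]$.
\end{theorem}

\begin{proof}
As in~\cite{HW13}, we work in the first $r+\lceil90\log(Br)\rceil$ coordinates
and call this number $n$ (see Remark~\ref{rem:large}). Then
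$Bn\le92B^2r\le(Br)^9$, so $n\ge r+10\log(Bn)$.

Run the attack with $\sigma^2=B$ and $\alpha=1/15$ until it halts with a
subspace $U$. The subspace $V=U^\bot$ has dimension $r$, so it meets the
dimension requirement. Let $p$ be the probability that $f=1$ under
$G(U,0)=G(\{0\},B)$. In the first round, compute an empirical estimate $\hat p$
of $p$ from $\lceil25/\delta\rceil$ extra queries. By Chebyshev's inequality,
$|\hat p-p|\le1/10$ with probability at least $1-\delta$.

If $\hat p\ge1/2$, then $p\ge1/3$ and we output $(V,0)$. Otherwise $p\le3/5$,
so under $G(U,B)$ the probability that $f=1$ is $p+\adv(U)\le2/3$. In this case
we output $(V,B)$.
\end{proof}

This proves Theorem~5.13 of~\cite{HW13}. Theorem~5.3 there asks, for some
constant $C>0$, that $n\ge\dim V+10C\log(Bn)$, and accepts errors $(Bn)^{-C}$
and $n^{-C}$ in the two cases in place of $1/3$. Our certificate meets these
conditions with $C=1$.

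\begin{remark}\label{rem:large}
Discarding coordinates is needed only for the running time, since writing down a
query in $\R^n$ takes $n$ steps. The query bound also holds for certificates in
the original space. Let $W$ be spanned by $d=\lceil10\log n\rceil$ distinct
random coordinate vectors $w_i$. By Lemma~\ref{lem:correlation},
$\adv(W)\le2\sigma\sum_i\|P_Aw_i\|$, and the right side has expectation at most
$2\sigma d\sqrt{r/n}$. If this is at most $\alpha\delta$, Markov's inequality
lets us use $W$ in place of $U$. Otherwise $n\le\poly(rB/\delta)$, and we run
the attack in all of $\R^n$. The condition $n\ge r+10\log n$ still holds,
because $n-10\log n$ is increasing in this range.
\end{remark}

\section{Extensions}\label{sec:extensions}

\subsection{Randomized algorithms}
Suppose that the sketch tosses fresh coins on every query. The proof of
Lemma~\ref{lem:correlation} applies unchanged to the $[0,1]$-valued function
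$x\mapsto\Prob\{f(x)=1\}$. The estimate $\widehat M$ remains unbiased, with the
same variance bound. All three theorems of Section~\ref{sec:attack} therefore
still hold.

Moreover, the proof of Theorem~\ref{thm:main} links different probes only
through $A$. So each probe may be answered by its own rule, chosen with
knowledge of the probed subspace and of all earlier rounds. A reported subspace
then has advantage at most $\alpha$ for the rule that answered its probe.

\subsection{Fewer rounds}
Fix $\beta\in(0,1]$ and let $N=\lceil(1+\beta)r\rceil$. For a list of length
$N$, the proof of Theorem~\ref{thm:main} bounds the entries of $K$ below the
diagonal by $\eta=(\sqrt N+2)\eps$. Since $N/(N-r)\le1+1/\beta$, this
contradicts Lemma~\ref{lem:rank} once $\eta<(\gamma/N)^{1+1/\beta}$. An
inverse-polynomial choice of $\eps$ achieves this. With polynomially many
queries, Theorem~\ref{thm:certificate} thus needs only $N$ rounds, and
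Theorem~\ref{thm:gap} only $\lceil N/2\rceil$.

\end{document}
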